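\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Gr}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QT}{\textup{\textbf{(QT)}}}
\newcommand{\SP}{\textup{\textbf{(S$_\nu$)}}}
\newcommand{\SUP}{\textup{\textbf{(SR)}}}
\newcommand{\CL}{\textup{\textbf{(CL)}}}

\title{Fast diffusion on graphs: extinction profiles, extinction rates,
and the Sobolev threshold}
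\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how nonnegative $\ell^1$ solutions of the fast diffusion equation on
$\Z^N$, $N\ge3$, vanish. If $0<m\le\frac{N-2}{N+2}$, every solution approaches a
single separable solution at its extinction time $T$, uniformly in relative error.
The extinction rate is therefore $(T-t)^{1/(1-m)}$, and not the anomalous rate known
in $\R^N$ below the endpoint. At the endpoint, which is the exponent of the Yamabe
flow, no Aubin--Talenti bubble forms, whatever the initial energy. The threshold is
sharp: for $\frac{N-2}{N+2}<m<\frac{N-2}{N}$ each solution vanishes either at the
separable rate or faster by a definite power, and the second alternative holds for an
open set of data. Below the threshold the convergence theorem holds on all
quasi-transitive weighted graphs with a Sobolev inequality. The main tool is a
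one-sided \L ojasiewicz inequality that requires no compactness.
\end{abstract}

\section{Introduction}

The \emph{fast diffusion equation} is the porous medium equation with an exponent
$0<m<1$. With a nonnegative Laplacian $\Delta$, its Cauchy problem on a space $X$ is
\begin{equation}\tag{FDE}\label{FDE}
\partial_tu+\Delta u^m=0\quad\text{on }(0,\infty)\times X,\qquad u(0,\cdot)=u_0\ge0 .
\end{equation}
Solutions may vanish identically at a finite time $T$, and one then asks at what rate
and with what shape they do so. The simplest candidates are the \emph{separable
solutions} $\theta(t)V(x)^{1/m}$, where
\[
\theta(t):=\bigl((1-m)(T-t)\bigr)^{1/(1-m)}
\]
and $V$ is a positive solution of the Lane--Emden equation
\begin{equation}\tag{LE}\label{LE}
\Delta V=V^p,\qquad p:=1/m .
\end{equation}

In the continuous setting the answer depends on two exponents,
\[
m_s:=\frac{N-2}{N+2}\qquad\text{and}\qquad m_c:=\frac{N-2}{N}.
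\]
For the Dirichlet problem on a smooth bounded domain with $m>m_s$, extinction is
separable. This goes back to Berryman and Holland \cite{BH}. Uniqueness of the limit
was proved in \cite{FS} and convergence in relative error in \cite{BGV}; see \cite{GM}
for radial solutions on hyperbolic space. On $\R^N$, bounded integrable solutions
vanish when $m<m_c$, and the picture is different. Rapidly decaying radial solutions
approach a self-similar solution $(T-t)^aF(x(T-t)^b)$ with $(1-m)a=1+2b$, where the
\emph{anomalous exponent} $b$ has the sign of $m-m_s$; see \cite{King,PZ,GP} and
\cite[Chapter~7]{Vaz}. Their extinction is separable only at $m=m_s$, where del Pino
and S\'aez \cite{dPS} proved convergence to an Aubin--Talenti bubble without symmetry
assumptions.

On a weighted graph $G=(X,w,\kappa,\mu)$ the Laplacian is
\[
\Delta\varphi(x)=\frac1{\mu(x)}\sum_{y\in X}w(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)
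+\frac{\kappa(x)}{\mu(x)}\varphi(x).
\]
Bianchi, Hua, Setti and Wojciechowski \cite{BHSW} showed that a Sobolev inequality
\SP{} forces finite-time extinction for $m<2/\nu$. On $\Z^N$ this is the Euclidean
range $m<m_c$, and it is optimal, because mass is conserved for $m\ge m_c$
\cite{BHSW,SZ}. These results bound the extinction time. They do not identify the
profile, and we know of no result that does so on $\Z^N$. For the stationary problem
\eqref{LE} on $\Z^N$, positive solutions were found by Hua and Li \cite{HL} for
$m<m_s$, by He and Ji \cite{HJ} for $m=m_s$, and by Garay and Novoa \cite{GN} for $m$
slightly above $m_s$.

Our first result shows that $\Z^N$ and $\R^N$, although they share the exponent $m_c$,
have different extinction laws. In all statements $u$ is the $\ell^1$-mild solution of
\eqref{FDE} with datum $0\le u_0\in\ell^1$, $u_0\ne0$, and $T$ is its extinction time.

\begin{mainthm}[see Theorem~\ref{thm:profile}]\label{A}
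Let $G=\Z^N$, $N\ge3$, and $0<m\le m_s$. For every $u_0$ there are $\gamma>0$ and a
solution $V\asymp(1+|x|)^{2-N}$ of \eqref{LE} such that
\begin{equation}\label{eq:main}
\sup_{x\in X}\left|\frac{u(t,x)}{\theta(t)V(x)^{1/m}}-1\right|
=O\bigl(|\log(T-t)|^{-\gamma}\bigr)\qquad\text{as }t\uparrow T .
\end{equation}
\end{mainthm}

No symmetry, pointwise decay or smallness of energy is assumed. By \eqref{eq:main},
every $\ell^r$-norm of $u(t)$, including the mass, is asymptotic to a positive multiple
of $(T-t)^{1/(1-m)}$. The second result shows that the range of $m$ cannot be enlarged.

\begin{mainthm}[see Theorem~\ref{thm:dichotomy}]\label{B}
Let $G=\Z^N$, $N\ge 3$, and $m_s<m<m_c$. There is $\sigma=\sigma(N,m)>0$ such that
every solution satisfies, as $t\uparrow T$,
\[
\text{either}\quad\|u(t)\|_\infty\asymp(T-t)^{\frac1{1-m}}
\qquad\text{or}\qquad
\|u(t)\|_\infty=O\bigl((T-t)^{\frac1{1-m}+\sigma}\bigr).
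\]
The second alternative holds for a nonempty open set of data, and for all data if $m$
is close to $m_c$. Both alternatives occur if $m$ is close to $m_s$.
\end{mainthm}

Thus \emph{all solutions on $\Z^N$ have a separable extinction profile if and only if
$m\le m_s$}. In the range of Theorem~\ref{B} we obtain rates only. We do not prove
convergence in the first alternative, nor that the exact exponent in the second is the
Euclidean one.

Away from the endpoint, the proof of Theorem~\ref{A} uses little of the structure of
the lattice.

\begin{mainthm}[see Theorem~\ref{thm:profile}]\label{C}
Let $G$ be an infinite, connected, quasi-transitive weighted graph satisfying \SP, and
let $0<m<1/(\nu-1)$. Then \eqref{eq:main} holds for every $u_0$, with a solution $V$
of \eqref{LE} that is comparable to the Green function.
\end{mainthm}

Here $G$ may have a killing term and need not be locally finite. On Cayley graphs of
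groups that are not virtually nilpotent, Theorem~\ref{C} covers all $0<m<1$.

Let us describe the proof. After division by $\theta$, the equation becomes a gradient
flow of the Lane--Emden energy $J$. Its orbits are not known in advance to be compact.
They could split into several profiles that drift apart and, at $m=m_s$, they could
also shed Euclidean bubbles of diverging width. We show in Theorem~\ref{thm:loj} that
near any level $E_*>0$ the \emph{one-sided} inequality
\[
J(v)-E_*\le\|\Delta v-v^p\|_{1+m}^{\beta},\qquad\beta>1,
\]
holds for all $v\ge0$. The reason is that each loss of compactness lowers the energy:
positive pieces attract each other, and a bubble has less energy on the lattice than in
$\R^N$. Since the energy of an orbit stays above its limit, one side is enough to give
the orbit finite length.

This strategy is modelled on Brendle's work on the Yamabe flow \cite{Bre}; see also
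\cite{JX} for fast diffusion on domains and \cite{CdPE} for the exclusion of several
bumps in a semilinear heat equation. Here the discretization error plays the part that
the positive mass theorem plays in \cite{Bre}. The interaction estimate is of the type
introduced by Bahri and Coron \cite{BaCo}, the decomposition follows Struwe \cite{Str},
and the finite-dimensional reduction follows Simon \cite{Sim}. To pass to relative
error we combine Green potentials with monotonicity in time, an idea taken from
\cite{BV}. Theorem~\ref{B} rests on a quantitative form of the Gidas--Spruck theorem,
Proposition~\ref{prop:GS}. Its assertions for $m$ near $m_s$ and near $m_c$ also use
\cite{GN}.

Section~\ref{sec:prelim} fixes the setting and gives the Green function estimates.
Section~\ref{sec:rescaled} treats the rescaled equation, and Section~\ref{sec:loj} the
one-sided inequality. Theorems~\ref{A} and~\ref{C} are proved in
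Section~\ref{sec:profile}, and Theorem~\ref{B} in Section~\ref{sec:above}.
Appendix~\ref{app} contains two elementary inequalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and function spaces}

We use the framework of \cite{BHSW}. The set $X$ is countable, $w\ge0$ is symmetric
with $w(x,x)=0$ and $\sum_yw(x,y)<\infty$, $\kappa\ge0$ and $\mu>0$. We write
$\ell^r=\ell^r(X,\mu)$, $\ip\varphi\psi=\sum_x\varphi(x)\psi(x)\mu(x)$ and
\[
\Q(\varphi,\psi)=\frac12\sum_{x,y}w(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)
\bigl(\psi(x)-\psi(y)\bigr)+\sum_x\kappa(x)\varphi(x)\psi(x),
\]
with $\Q(\varphi)=\Q(\varphi,\varphi)$. The finitely supported functions form $C_c(X)$,
and $c_0$ is their closure in $\ell^\infty$. The graph $\Z^N$ has $\mu=1$, $\kappa=0$
and weight one between nearest neighbors. The letters $c,C$ denote positive constants
that may change from line to line.

\subsection{Assumptions on the graph}

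The following two hypotheses are in force throughout.
\begin{itemize}
\item[\QT] $G$ is infinite and connected, and its automorphisms (the bijections of $X$
preserving $w$, $\kappa$ and $\mu$) have finitely many orbits.
\hfill(``Quasi-transitivity'')
\item[\SP] $\nu>2$ and $\|\varphi\|_\nu^2\le C_\nu\Q(\varphi)$ for all
$\varphi\in C_c(X)$. \hfill(``Sobolev inequality'')
\end{itemize}
The lattice $\Z^N$, $N\ge3$, satisfies them with $\nu=2N/(N-2)$. We always assume
$0<m<2/\nu$ and set
\[
p:=\frac1m>\frac\nu2,\qquad q:=1+m=\frac{p+1}{p}\in(1,2).
\]
For the convergence theorem we will add one of two further hypotheses.
\begin{itemize}
\item[\SUP] $p+1>\nu$, that is, $m<1/(\nu-1)$. \hfill(``Supercritical range'')
\item[\CL] $G=\Z^N$ and $p+1=\nu=\frac{2N}{N-2}$, that is, $m=m_s$.
\hfill(``Critical lattice'')
\end{itemize}

By \QT, the measure and the degree take finitely many values. Hence
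$\ell^{r}\subseteq\ell^{\tilde r}\subseteq c_0$ for $r\le\tilde r<\infty$, and $\Delta$
is bounded on $\ell^\infty$. By \SP, the completion $H$ of $C_c(X)$ in the norm
$\|\cdot\|_H=\Q(\cdot)^{1/2}$ is a Hilbert space contained in $\ell^\nu$. Under \SUP{}
or \CL{} it embeds in $\ell^{p+1}$.

\subsection{The Green function}

Let $g(\cdot,y)\in H$ represent evaluation at $y$. The kernel $g$ is positive,
symmetric and invariant under automorphisms. Put
$\Gr h(x)=\sum_yg(x,y)h(y)\mu(y)$, fix $o\in X$, and write $g_o=g(\cdot,o)$. With
$\nu'=\nu/(\nu-1)$, the operator $\Gr\colon\ell^{\nu'}\to H$ is bounded,
$\Delta\Gr h=h$, and $\Q(\Gr h,\psi)=\ip h\psi$ for $\psi\in H$.

If $\varphi\in c_0$ and $\Delta\varphi\le0$ on $\{\varphi>0\}$, then $\varphi\le0$,
since a positive maximum would propagate to all of $X$. This has two consequences:
\begin{gather}
\varphi\in c_0,\ \ \Delta\varphi\in\ell^{\nu'}\quad\Longrightarrow\quad
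\varphi=\Gr\Delta\varphi\in H,\label{eq:rep}\\
h\in C_c(X),\ K\ge0,\ \ \Gr h\le Kg_o\text{ on }\operatorname{supp}h
\quad\Longrightarrow\quad\Gr h\le Kg_o\text{ on }X.\label{eq:dom}
\end{gather}

\begin{lemma}\label{lem:green}
Let $\nu/2<r<\infty$, $0<\vartheta<1$ and $h\ge0$. Then:
\begin{enumerate}
\item[(i)] $\sup_y\|g(\cdot,y)\|_r<\infty$;
\item[(ii)] $\|\Gr(h\varphi)\|_r\le C_r\|h\|_{\nu/(\nu-2)}\|\varphi\|_r$;
\item[(iii)] $\Gr(hg_o^\vartheta)\le(1-\vartheta)^{-1}\|\Gr h\|_\infty\,g_o^\vartheta$;
\item[(iv)] $\Gr\bigl((g_o\wedge\eps)^r\bigr)\le C_r\eps^{r-\nu/2}g_o$ for all
$\eps>0$. In particular, $\Gr(g_o^r)\le C_rg_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi=g(\cdot,y)$ and $\tau>0$ we have
$\Q(\varphi\wedge\tau)\le\Q(\varphi,\varphi\wedge\tau)\le\tau$. So \SP{} gives
\begin{equation}\label{eq:weak}
\mu\{g(\cdot,y)>\tau\}\le(C_\nu/\tau)^{\nu/2}.
\end{equation}
As $\inf\mu>0$, the kernel is bounded, and (i) follows. By \eqref{eq:weak} and the
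weak-type Schur test \cite[Theorem~6.36]{Fol}, $\Gr$ maps $\ell^a$ to $\ell^r$ when
$1/a=1/r+1-2/\nu<1$. H\"older's inequality then gives (ii).

The set $A_\tau=\{g_o>\tau\}$ is finite, so \eqref{eq:dom} yields
\begin{equation}\label{eq:layer}
\Gr(h\one_{A_\tau})\le\|\Gr(h\one_{A_\tau})\|_\infty\min\{1,g_o/\tau\}.
\end{equation}
Integrating against $\vartheta\tau^{\vartheta-1}d\tau$ gives (iii). By \eqref{eq:weak},
$\|\Gr\one_{A_\tau}\|_\infty\le C\mu(A_\tau)^{1-2/\nu}\le C\tau^{1-\nu/2}$. Hence
\eqref{eq:layer} gives $\Gr\one_{A_\tau}\le C\tau^{-\nu/2}g_o$, and we obtain (iv) by
integrating against $r\tau^{r-1}d\tau$ over $(0,\eps)$.
\end{proof}

\subsection{Mild solutions}

We take the following facts from \cite[Sections~4 and~5]{BHSW}. Mild solutions
$u(t)=S(t)u_0$ are $\ell^1$-limits of the implicit Euler scheme. They are unique,
include the $\ell^1$-classical solutions, and form an order-preserving contraction
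semigroup on $\ell^1$ with $\|u(t)\|_\infty\le\|u_0\|_\infty$ for $u_0\ge0$. They
vanish at a finite time $T$, and
\begin{equation}\label{eq:T}
T\le C\|u_0\|_\alpha^{1-m}\le C\|u_0\|_1^{1-m},\qquad
\alpha=\frac{\nu(1-m)}{\nu-2}>1 .
\end{equation}

\begin{lemma}\label{lem:mild}
Let $0\le u_0\in\ell^1$, $u_0\neq0$. Then $u\in C^1((0,\infty);\ell^r)$ for all $r>1$,
$u^m\in C((0,\infty);H)$, and $u>0$ on $(0,T)\times X$. The function
$t^{-1/(1-m)}u(t,x)$ is nonincreasing in $t$, and
\begin{equation}\label{eq:potential}
\Gr u(t)=\int_t^Tu^m(\tau)\,d\tau\qquad\text{for }0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Convergence in $\ell^1$ is uniform and $\Delta$ is bounded on $\ell^\infty$. Passing to
the limit in the Euler scheme, we see that $u\in C^1([0,\infty);\ell^\infty)$ solves
\eqref{FDE} pointwise. Integration over $(t,T)$ and \eqref{eq:rep} give
\eqref{eq:potential}.

Next we use the homogeneity argument of B\'enilan and Crandall \cite{BeCr}. For
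$\lambda>1$ we have $S(t)(\lambda u_0)=\lambda u(\lambda^{m-1}t)$. Order preservation
gives the stated monotonicity. Contractivity and Fatou's lemma give
$\|\partial_tu(t)\|_1\le2\|u_0\|_1/((1-m)t)$. By interpolation, $\partial_tu$ is
continuous in $\ell^r$ for $r>1$, so $u^m=-\Gr\partial_tu$ is continuous in $H$.

Finally, if $u(t,x)=0$ with $t>0$, then $\partial_tu(t,x)=0$, so $u(t)$ vanishes at all
neighbors of $x$. By connectedness $u(t)=0$, that is, $t\ge T$.
\end{proof}

\section{The rescaled equation: energy and tail estimates}\label{sec:rescaled}

For $T/2\le t<T$ define
\[
s:=\log\frac{\theta(T/2)}{\theta(t)}\in[0,\infty),\qquad
f(s):=\frac{u(t)}{\theta(t)},\qquad v(s):=f(s)^m .
\]
Since $\theta'=-\theta^m$, we have $ds/dt=\theta^{m-1}$. The monotonicity in
Lemma~\ref{lem:mild} reads $-\Delta v\le\frac{T-t}{t}f\le f$. Therefore
\begin{equation}\label{eq:rescaled}
\partial_sf=v^p-\Delta v,\qquad\partial_sv\le2v,\qquad
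\Gr f(s)=\int_s^\infty e^{s-\tau}v(\tau)\,d\tau .
\end{equation}

\subsection{Energy estimates}

For $0\le\varphi\in H\cap\ell^{p+1}$ put
\[
J(\varphi):=\frac12\Q(\varphi)-\frac{\|\varphi\|_{p+1}^{p+1}}{p+1},\qquad
\delta(\varphi):=\|\Delta\varphi-\varphi^p\|_q\in[0,\infty].
\]
Along the flow we write $E(s):=J(v(s))$ and
\[
R(t):=\frac{\Q(u^m(t))}{\|u(t)\|_q^{2m}}=\frac{\Q(v(s))}{\|v(s)\|_{p+1}^2}.
\]
Note that $\delta(v)=\|\partial_sf\|_q$. We also set $c_p:=\frac12-\frac1{p+1}>0$.

\begin{lemma}\label{lem:energy}
The functions $R$ and $E$ are continuous and nonincreasing, and:
\begin{enumerate}
\item[(i)] $\|u(t)\|_q^{1-m}=(1-m)\int_t^TR(\tau)\,d\tau$ for $0\le t<T$;
\item[(ii)] $c_p\|f(s)\|_q^q\le E(s)\le\frac12R(t)^{q/(1-m)}$;
\item[(iii)] $-E'(s)\ge m\|f(s)\|_q^{m-1}\delta(v(s))^2$ for almost every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\Q(u^m)$ and $Y=\|u\|_q^q$. By Lemma~\ref{lem:mild}, $K$ is continuous on
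$(0,T)$ and $Y'=-qK$, which gives (i). The averages
$z_h(t)=h^{-1}\int_t^{t+h}u^m\,d\tau$ satisfy
\[
\frac d{dt}\Q(z_h)=-\frac2{h^2}\ip{u(t+h)-u(t)}{u^m(t+h)-u^m(t)} .
\]
Each summand in the pairing is nonnegative. We integrate in $t$, let $h\downarrow0$ and
apply Fatou's lemma. This gives, in the sense of measures on $(0,T)$,
\begin{equation}\label{eq:dK}
dK\le-2m\ip{u^{m-1}}{(\Delta u^m)^2}\,dt .
\end{equation}
By the Cauchy--Schwarz inequality the pairing is at least $K^2/Y$. Hence
$R=KY^{-2m/q}$ is nonincreasing. Now (i) gives $\|f\|_q^{1-m}\le R$. Since
$\Q(v)=R\|f\|_q^{2m}$, we get $\|f\|_q^q\le\Q(v)\le R^{q/(1-m)}$, and (ii) follows.

In the rescaled variables, \eqref{eq:dK} and $Y'=-qK$ become
\[
d\Q(v)\le2m\bigl(\Q(v)-\ip{f^{m-1}}{(\Delta v)^2}\bigr)ds,\qquad
d\|f\|_q^q=q\bigl(\|f\|_q^q-\Q(v)\bigr)ds .
\]
Thus $dE\le-m\ip{f^{m-1}}{(\Delta v-f)^2}\,ds$. H\"older's inequality gives
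$\|\varphi\|_q^2\le\|f\|_q^{1-m}\ip{f^{m-1}}{\varphi^2}$ for every $\varphi$, and (iii)
follows.
\end{proof}

\subsection{Tail estimates}

We first show that every datum acquires the tail of the Green function at once.

\begin{lemma}\label{lem:instant}
For each $t\in(0,T)$ there is $C$ such that $u^m(t)\le Cg_o$.
\end{lemma}

\begin{proof}
By \eqref{eq:T} there is a finite set $B$ such that the solution $\tilde u$ with datum
$\one_{X\setminus B}u_0$ vanishes by time $t/2$. The function
$D=\Gr u-\Gr\tilde u-\Gr(\one_Bu_0)$ lies in $C([0,t/2];c_0)$ and satisfies
\[
D(0)=0,\qquad\partial_\tau D=\tilde u^m-u^m,\qquad\Delta D\le u-\tilde u .
\]
Let $\eps>0$. If $D(\tau,x)-\eps\tau$ were positive somewhere, it would attain a
positive maximum at a point with $\tau>0$. There $\partial_\tau D\ge\eps$. But also
$\Delta D\ge0$ there, so $u\ge\tilde u$ and $\partial_\tau D\le0$, a contradiction.
Hence $D\le0$, and $\Gr u(t/2)\le\Gr(\one_Bu_0)\le Cg_o$ by \eqref{eq:dom}. By
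Lemma~\ref{lem:mild}, $u^m(t)\le C\int_{t/2}^tu^m\,d\tau\le C\,\Gr u(t/2)$.
\end{proof}

The next lemma will make this bound uniform once the orbit is known to be compact.

\begin{lemma}\label{lem:tail}
Assume $p+1\ge\nu$. Let $(v_k)_{k\ge0}$ be a relatively compact sequence of nonnegative
functions in $\ell^{p+1}$ with $v_{k+1}\le K\Gr(v_k^p)$ for a constant $K$. Suppose that
$v_0/g_o$ is bounded, or that $v_k$ does not depend on $k$. Then $v_k\le Cg_o$ with $C$
independent of $k$.
\end{lemma}

\begin{proof}
For a finite set $B$ define the positive operators
$L_k\varphi=K\Gr(\one_{X\setminus B}v_k^{p-1}\varphi)$. By \eqref{eq:dom},
$v_{k+1}\le C_Bg_o+L_kv_k$. Iterating,
\begin{equation}\label{eq:iterate}
v_k\le C_B\sum_{j=0}^{k-1}L_{k-1}\cdots L_{k-j}\,g_o+L_{k-1}\cdots L_0v_0 .
\end{equation}
Fix $r\in(\nu/2,p)$. By compactness, $\|\one_{X\setminus B}v_k\|_{p+1}\to0$ uniformly
in $k$ as $B\uparrow X$. Since $(p-1)\nu/(\nu-2)\ge p+1$, Lemma~\ref{lem:green}(ii)
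shows that for large $B$ all $L_k$ have norm at most $\frac12$ on $\ell^r$ and on
$\ell^{p+1}$. The last term of \eqref{eq:iterate} is bounded in $\ell^r$ in the first
case, and tends to zero pointwise in the second. In both cases
$\sup_k\|v_k\|_r<\infty$.

By interpolation, $\|\one_{X\setminus B}v_k\|_p\to0$ uniformly in $k$. Hence
\[
\|\Gr(\one_{X\setminus B}v_k^{p-1})\|_\infty
\le\sup_y\|g(\cdot,y)\|_p\,\|\one_{X\setminus B}v_k\|_p^{p-1}\to0
\]
uniformly in $k$. Put $\vartheta=r/p$. By Lemma~\ref{lem:green}(iii), for a larger $B$
we also have $L_kg_o^\vartheta\le\frac12g_o^\vartheta$. As $g_o\le Cg_o^\vartheta$,
\eqref{eq:iterate} now gives $v_k\le Cg_o^\vartheta$ in both cases. Then
$v_{k+1}\le C\Gr(g_o^r)\le Cg_o$ by Lemma~\ref{lem:green}(iv).
\end{proof}

\section{A one-sided \L ojasiewicz inequality}\label{sec:loj}

Throughout this section we assume \SUP{} or \CL. In particular
$\ell^q\subseteq\ell^{\nu'}$. Our goal is the following result.

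\begin{theorem}\label{thm:loj}
For every $E_*>0$ there are $\eps>0$ and $\beta\in(1,2)$ such that
\[
J(v)-E_*\le\delta(v)^\beta\qquad\text{for all }0\le v\in H\text{ with }|J(v)-E_*|\le\eps .
\]
\end{theorem}

\subsection{Profiles and bubbles}

A \emph{profile} is a nonzero, nonnegative solution $V\in\ell^{p+1}$ of \eqref{LE}. By
\eqref{eq:rep}, $V=\Gr(V^p)\in H$. Hence $V>0$ and $V\ge cg_o$, and
Lemma~\ref{lem:tail} gives $V\asymp g_o$. Moreover
$\Q(V)=\|V\|_{p+1}^{p+1}\le C\Q(V)^{(p+1)/2}$, so $\Q(V)$ is bounded below by a
positive constant independent of $V$.

A profile may be degenerate. We handle this by using its values on a large finite set
as coordinates.

\begin{lemma}\label{lem:reduction}
Let $V$ be a profile. There are a finite set $B$, an exponent $\beta\in(1,2]$, and a
continuous family $Z=Z_\xi\in H$, indexed by $\xi$ near $V|_B$ in $\R^B$, with
$Z|_B=\xi$, $V/2\le Z\le2V$ and $Z_{V|_B}=V$, such that the following hold. Put
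$r=\Delta Z-Z^p$ and $a=\|r\|_1$.
\begin{enumerate}
\item[(i)] If $\varphi\in H$ vanishes on $B$ and $\Delta\varphi=pV^{p-1}\varphi$ on
$X\setminus B$, then $\varphi=0$.
\item[(ii)] $r$ is supported in $B$, $|r|\le CaZ^p$, and $|J(Z)-J(V)|\le Ca^\beta$.
\item[(iii)] There is $\psi\in H$ such that $|\psi|\le CZ$, $\ip r\psi=a$, and
$|\Delta\psi-pZ^{p-1}\psi|\le C\one_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green}(iv), H\"older's inequality and $H\subseteq\ell^{p+1}$, we can
choose $B$ so that
\[
p\,\Gr(\one_{X\setminus B}V^p)\le\tfrac12V,\qquad
p\ip{\one_{X\setminus B}V^{p-1}}{\varphi^2}\le\tfrac12\Q(\varphi)
\quad\text{for }\varphi\in H .
\]
The second inequality gives (i). Consider the equation
\[
Z=\Gr\bigl(\one_B(V^p+b)+\one_{X\setminus B}Z^p\bigr),\qquad b\in\R^B,
\]
in the Banach space with norm $\|\varphi/V\|_\infty$. By the binomial series, the
right-hand side is real analytic near $(b,Z)=(0,V)$. By the first inequality, its
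derivative in $Z$ at that point has norm at most $\frac12$. The implicit function
theorem gives an analytic solution $Z(b)$. Since $V^p\in\ell^1$, the equation shows
that it is also analytic with values in $H$. By (i), the differential of
$b\mapsto Z(b)|_B$ at $b=0$ is injective. So we may use $\xi=Z|_B$ as the parameter.

The function $j(\xi)=J(Z_\xi)$ is real analytic. Since $r$ is supported in $B$,
\[
\partial_{\xi_x}j=\ip r{\partial_{\xi_x}Z}=\mu(x)r(x)\qquad\text{for }x\in B .
\]
\L ojasiewicz's gradient inequality \cite{Loj} states that
$|j(\xi)-j(\xi_0)|\le C|\nabla j(\xi)|^\beta$ near $\xi_0=V|_B$ for some
$\beta\in(1,2]$. This proves (ii). For (iii), take
$\psi=\sum_{x\in B}\operatorname{sgn}(r(x))\,\partial_{\xi_x}Z$ and differentiate the
equation $\Delta Z=Z^p$ on $X\setminus B$.
\end{proof}

Under \CL{} there is a second kind of building block. Let
\[
U(y)=\Bigl(\frac{\sqrt{N(N-2)}}{1+|y|^2}\Bigr)^{\frac{N-2}2},\qquad
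U_{\lambda,z}(x)=\lambda^{-\frac{N-2}2}U\Bigl(\frac{x-z}\lambda\Bigr),\qquad
J_*=c_p\int_{\R^N}U^{p+1}.
\]
Write $\Delta_{\R^N}=-\sum_i\partial_i^2$, and let $\Lambda$ stand for any of the
operators $\lambda\partial_\lambda$, $\lambda\partial_{z_1},\dots,\lambda\partial_{z_N}$.
Then $|\Lambda U_{\lambda,z}|\le CU_{\lambda,z}$. We use two classical facts. The
nonzero, nonnegative solutions of $\Delta_{\R^N}\varphi=\varphi^p$ in $\dot H^1(\R^N)$
are the functions $U_{\lambda,z}$ \cite{CGS}. The solutions of
$\Delta_{\R^N}\varphi=pU^{p-1}\varphi$ in $\dot H^1(\R^N)$ are spanned by the functions
$\Lambda U:=\Lambda U_{\lambda,z}|_{(\lambda,z)=(1,0)}$ \cite{BE}.

\begin{lemma}\label{lem:bubble}
Assume \CL. Let $Z$ be the restriction of $U_{\lambda,z}$ to $\Z^N$, and put
$r=\Delta Z-Z^p$ and $a=\lambda^{-2}$. For large $\lambda$, uniformly in $z$, we have
$Z\in H$ and
\[
|r|\le CaZ^p,\qquad|\ip{Z^p}{\Lambda Z}|\le Ca,\qquad
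c_p\Q(Z)=J_*+O(a),\qquad J(Z)\le J_*-ca .
\]
\end{lemma}

\begin{proof}
Derivatives of $U$ of order at least four are $O(U^p)$. With $y=(x-z)/\lambda$,
Taylor's formula gives, as in \cite[Proposition~4.1]{GN},
\[
\Delta Z(x)=\lambda^{-\frac{N+2}2}
\Bigl(U^p-\frac a{12}\sum_i\partial_i^4U+O(a^2U^p)\Bigr)(y).
\]
This proves the first estimate, and $Z\in H$ by \eqref{eq:rep}. The functions
$U^{p+1}$, $U\partial_i^4U$ and $U^p\Lambda U$ are $O(|y|^{-2N})$ together with all
their derivatives. By Poisson summation, their Riemann sums of mesh $1/\lambda$ differ
from their integrals by $O(a^2)$. Since $\int U^p\Lambda U=0$, the second estimate
follows. Moreover,
\[
\|Z\|_{p+1}^{p+1}=\int U^{p+1}+O(a^2),\qquad
\Q(Z)=\int U^{p+1}-\frac a{12}\sum_i\int(\partial_i^2U)^2+O(a^2).
\]
These give the last two estimates.
\end{proof}

\subsection{Decomposition of almost stationary sequences}

Let $(\varphi_n)$ be bounded in $H$. A \emph{vertex frame} is a sequence of
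automorphisms $(\pi_n)$. The \emph{limit} of $\varphi_n$ in this frame is the pointwise
limit of $\varphi_n\circ\pi_n$.

Under \CL{} we also use \emph{Euclidean frames} $(\lambda_n,z_n)$, where
$\lambda_n\to\infty$ and $z_n\in\R^N$. Let $I\varphi$ be the multilinear interpolant of
$\varphi$, and let $\bar\varphi(y)=\varphi(\lfloor y\rfloor)$. Equivalence of norms on
each unit cube gives
\[
\|\nabla I\varphi\|_{L^2}+\|I\varphi-\bar\varphi\|_{L^2}\le C\|\varphi\|_H,\qquad
\|I\varphi\|_{L^\nu}\asymp\|\varphi\|_\nu .
\]
The limit of $\varphi_n$ in a Euclidean frame is the weak limit in $\dot H^1(\R^N)$ of
$\lambda_n^{(N-2)/2}I\varphi_n(z_n+\lambda_n\,\cdot)$. By these estimates and Rellich's
theorem, the same rescalings of $\bar\varphi_n$ converge to it in $L^r_{\rm loc}$ for
$r<\nu$. In either kind of frame, limits exist along subsequences.

Two vertex frames are \emph{equivalent} if $g(\pi_no,\pi_n'o)$ stays away from zero,
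and \emph{divergent} if it tends to zero. Since $g$ is invariant and
$g(\cdot,y)\in c_0$, for each $x$ the point $\pi_n^{-1}\pi'_nx$ stays in a finite set
in the first case and leaves every finite set in the second. Two Euclidean frames are
equivalent if $|\log(\lambda_n/\lambda_n')|+|z_n-z_n'|/\lambda_n$ is bounded, and
divergent if it tends to infinity. Frames of different kinds are divergent. Along a
subsequence, any two frames are equivalent or divergent.

A \emph{piece} is a sequence $Z_n=V\circ\pi_n^{-1}$ with $V$ a profile, or a sequence
$Z_n=U_{\lambda_n,z_n}|_{\Z^N}$ with $\lambda_n\to\infty$. Each piece comes with its
frame. We need three properties.
\begin{itemize}
\item[(F1)] A sequence with limit zero in one frame has limit zero in every equivalent
frame. A piece has limit zero in every frame divergent from its own.
\item[(F2)] If $\varphi_n$ has limit zero in the frame of a piece $Z_n$, then
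$\ip{Z_n^{p-1}}{\varphi_n^2}$, $\ip{Z_n^p}{|\varphi_n|}$ and $\Q(Z_n,\varphi_n)$ tend
to zero.
\item[(F3)] If $\|\varphi_n\|_{p+1}\not\to0$, then a subsequence has a nonzero limit in
some frame.
\end{itemize}
Property (F1) follows from the definitions and the decay of $V$ and $U$. For the first
quantity in (F2), use local $L^2$ convergence on a bounded region of the frame, and
H\"older's inequality outside it, where the $\ell^{p+1}$-norm of $Z_n$ is uniformly
small. The other two follow from the Cauchy--Schwarz inequality and
$|\Delta Z_n|\le CZ_n^p$.

For (F3), note that \QT{} provides a vertex frame whenever
$\|\varphi_n\|_\infty\not\to0$. Under \SUP{} this is always the case, because
$\|\varphi\|_{p+1}^{p+1}\le\|\varphi\|_\infty^{p+1-\nu}\|\varphi\|_\nu^\nu$. Under \CL{}
we use Solimini's theorem \cite{Sol}: a bounded sequence in $\dot H^1(\R^N)$ that does
not tend to zero in $L^\nu$ has, after suitable translations and dilations, a
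subsequence with a nonzero weak limit. We apply it to $I\varphi_n$. If
$\|\varphi_n\|_\infty\to0$, the scales $\lambda_n$ must tend to infinity, and we obtain
a Euclidean frame.

\begin{lemma}\label{lem:struwe}
Let $0\le v_n\in H$ satisfy $J(v_n)\to E_*>0$ and $\delta(v_n)\to0$. Along a
subsequence there are pieces $Z_{1,n},\dots,Z_{k,n}$, $k\ge1$, with pairwise divergent
frames, such that
\[
\Bigl\|v_n-\sum_jZ_{j,n}\Bigr\|_H\to0\qquad\text{and}\qquad E_*=\sum_jJ_j .
\]
Here $J_j=J(V_j)$ if the $j$-th piece comes from a profile $V_j$, and $J_j=J_*$ if it
is a bubble.
\end{lemma}

\begin{proof}
We have $c_p\Q(v_n)=J(v_n)-\frac1{p+1}\ip{\Delta v_n-v_n^p}{v_n}$. So $v_n$ is bounded
in $H$ and $c_p\Q(v_n)\to E_*$. A limit of $v_n$ in a vertex frame solves \eqref{LE}.
A limit in a Euclidean frame solves $\Delta_{\R^N}\varphi=\varphi^p$, as one sees by
testing with $\lambda_n^{-(N-2)/2}\chi((\cdot-z_n)/\lambda_n)$ for
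$\chi\in C_c^\infty(\R^N)$. Thus a nonzero limit is a profile or, after passing to an
equivalent frame, the function $U$. In both cases it defines a piece.

Suppose that $k\ge0$ pieces with pairwise divergent frames have been found in this way.
By (F1), $\rho_n=v_n-\sum_{j\le k}Z_{j,n}$ has limit zero in each of these frames. By
(F2),
\begin{equation}\label{eq:pyth}
\Q(v_n)=\sum_{j\le k}\Q(Z_{j,n})+\Q(\rho_n)+o(1).
\end{equation}
If $\|\rho_n\|_{p+1}\not\to0$, then (F3) gives a frame in which $\rho_n$ has a nonzero
limit. By (F1), along a subsequence this frame diverges from the previous ones, and
$v_n$ has the same limit in it. This yields a new piece. The energies of pieces are
uniformly bounded below, so by \eqref{eq:pyth} the process stops. At that stage
$\Q(\rho_n)\le\|\Delta\rho_n\|_q\|\rho_n\|_{p+1}\to0$, and \eqref{eq:pyth} gives the
value of $E_*$.
\end{proof}

\subsection{Proof of the inequality}

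\begin{proof}[Proof of Theorem~\ref{thm:loj}]
If the theorem fails, there are $0\le v_n\in H$ with
$\delta(v_n)^{1+1/n}<J(v_n)-E_*\le1/n$. In particular $\delta(v_n)\to0$. To reach a
contradiction it suffices to find a fixed $\beta>1$ such that, along a subsequence,
\begin{equation}\label{eq:goal}
J(v_n)-E_*\le C\delta(v_n)^\beta .
\end{equation}
We apply Lemma~\ref{lem:struwe} and mostly omit the index $n$. We write
$\zeta=\Delta v-v^p$ and $\delta=\|\zeta\|_q$. All estimates are for large $n$, with
constants independent of $n$.

\medskip\noindent\textbf{Step 1: Adjusting the pieces.}
Consider a piece $V_j\circ\pi^{-1}$, and let $B$ and $Z_\xi$ be given by
Lemma~\ref{lem:reduction} for $V_j$. We replace the piece by
\[
Z_j=Z_\xi\circ\pi^{-1},\qquad\xi=(v\circ\pi)|_B .
\]
Then $\xi\to V_j|_B$, and $Z_j=v$ on $B_j:=\pi B$.

Consider next a bubble with frame $(\lambda_n,z_n)$. We replace it by
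$Z_j=U_{\lambda,z}|_{\Z^N}$, where $(\lambda,z)$ maximizes $\ip v{U_{\lambda,z}^p}$
subject to $|\log(\lambda/\lambda_n)|\le1$ and $|z-z_n|\le\lambda_n$. In the variables
$\lambda'=\lambda/\lambda_n$ and $z'=(z-z_n)/\lambda_n$, this pairing converges
uniformly to $\int UU_{\lambda',z'}^p$. By H\"older's inequality, the limit has its only
maximum at $(1,0)$. Hence the maximizers tend to $(1,0)$ and are interior, so
$\ip v{Z_j^{p-1}\Lambda Z_j}=0$ for every $\Lambda$.

The new pieces differ from the old ones by $o(1)$ in $H$, so (F2) still holds for them.
Let $r_j=\Delta Z_j-Z_j^p$, and let $a_j\to0$ be as in Lemma~\ref{lem:reduction} or
Lemma~\ref{lem:bubble}. In both cases $|r_j|\le Ca_jZ_j^p$. Put
\[
Z=\sum_jZ_j,\qquad\rho=v-Z,\qquad\eta=\sum_{i\ne j}\ip{Z_i^p}{Z_j},\qquad
A_P=\sum_{\text{profiles}}a_j,\qquad A_U=\sum_{\text{bubbles}}a_j .
\]
Then $\|\rho\|_H\to0$, and $\eta\to0$ by (F1) and (F2). For a profile, $Z_j\ge c$ and
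$\rho=-\sum_{i\ne j}Z_i$ on $B_j$. For a bubble we use Lemma~\ref{lem:bubble}. We
obtain, respectively,
\begin{equation}\label{eq:orth}
\max_{B_j}|\rho|\le C\eta,\qquad\qquad
|\ip\rho{Z_j^{p-1}\Lambda Z_j}|\le C(\eta+a_j).
\end{equation}

\medskip\noindent\textbf{Step 2: The equation for the remainder.}
Define
\[
e=Z^p-\sum_jZ_j^p=\sum_j(Z^{p-1}-Z_j^{p-1})Z_j,\qquad h=v^p-Z^p-pZ^{p-1}\rho .
\]
Then
\begin{equation}\label{eq:rho}
\Delta\rho-pZ^{p-1}\rho=\zeta+e+h-\sum_jr_j .
\end{equation}
Since $0\le e\le Z^p$, we have $e^q\le eZ$. So Lemma~\ref{lem:elementary}(i) gives
\begin{equation}\label{eq:e}
\ip eZ\le C\eta,\qquad\|(Z^{p-1}-Z_j^{p-1})Z_j\|_q\le\|e\|_q\le C\eta^{1/q}.
\end{equation}
Where $|\rho|\le Z/2$ we have $|h|\le CZ^{p-2}\rho^2$, and elsewhere
$|h|\le C|\rho|^p$. In particular $|h|Z\le C(Z^{p-1}\rho^2+|\rho|^{p+1})$. By H\"older's
inequality,
\begin{equation}\label{eq:h}
\|h\|_q\le C\|\rho\|_H^{\min\{p,2\}},\qquad\ip{|h|}Z\le C\|\rho\|_H^2 .
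\end{equation}

\medskip\noindent\textbf{Step 3: The size of the remainder.}
We claim that
\begin{equation}\label{eq:rhobound}
\|\rho\|_H\le C\bigl(\delta+\eta^{1/q}+A_P+A_U\bigr).
\end{equation}
Otherwise, along a subsequence, the bracket is $o(\|\rho\|_H)$. By
\eqref{eq:rho}--\eqref{eq:h}, the functions $\varphi_n=\rho/\|\rho\|_H$ then satisfy
$\|\Delta\varphi_n-pZ^{p-1}\varphi_n\|_q\to0$. Let $\varphi$ be a limit of $\varphi_n$
in the $j$-th frame. Compactly supported test functions in that frame are bounded by
$CZ_j$. By \eqref{eq:e}, we may replace $Z^{p-1}$ by $Z_j^{p-1}$ when testing against
them. Hence $\varphi$ solves the equation linearized at $V_j$ or at $U$.

In the first case $\varphi$ vanishes on $B$ by \eqref{eq:orth}, so $\varphi=0$ by
Lemma~\ref{lem:reduction}(i). In the second case $\varphi$ is a combination of the
functions $\Lambda U$, while \eqref{eq:orth} gives $\int U^{p-1}\varphi\,\Lambda U=0$
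for every $\Lambda$. So again $\varphi=0$. Now (F2) gives
\[
1=\Q(\varphi_n)=p\ip{Z^{p-1}}{\varphi_n^2}+o(1)
\le C\sum_j\ip{Z_j^{p-1}}{\varphi_n^2}+o(1)\to0 ,
\]
which is absurd.

\medskip\noindent\textbf{Step 4: The defect of the profiles.}
Let $Z_j$ come from a profile, and let $\psi$ be the function of
Lemma~\ref{lem:reduction}(iii), moved by the same automorphism. Pairing \eqref{eq:rho}
with $\psi$ gives
\[
a_j=\Bigl\langle\zeta+e+h-\sum_{i\ne j}r_i,\psi\Bigr\rangle
-\ip\rho{\Delta\psi-pZ_j^{p-1}\psi}+p\ip\rho{(Z^{p-1}-Z_j^{p-1})\psi}.
\]
Recall that $|\psi|\le CZ_j$. By \eqref{eq:e}, \eqref{eq:h} and $|r_i|\le CZ_i^p$, the
first term is at most $C(\delta+\eta+\|\rho\|_H^2)$. By \eqref{eq:orth}, the second is
at most $C\eta$. By \eqref{eq:e}, the third is at most $C\eta^{1/q}\|\rho\|_H$. We sum
over $j$, insert \eqref{eq:rhobound}, use $2/q>1$, and absorb $CA_P^2$ on the left.
This gives
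\begin{equation}\label{eq:AP}
A_P\le C\bigl(\delta+\eta+A_U^2\bigr).
\end{equation}
It is essential that $\eta$ appears here to the first power, because the exponents in
Lemma~\ref{lem:reduction} may be close to one.

\medskip\noindent\textbf{Step 5: The energy.}
Since $|r_i|\le Ca_iZ_i^p$, we have
\[
\sum_{i<j}\Q(Z_i,Z_j)=\frac12\sum_{i\ne j}\ip{\Delta Z_i}{Z_j}
=\bigl(\tfrac12+o(1)\bigr)\eta .
\]
Lemma~\ref{lem:elementary}(ii) therefore gives $J(Z)\le\sum_jJ(Z_j)-c\eta$. Let
$\beta\in(1,2]$ be the least exponent of the profiles $V_j$, or $\beta=2$ if there are
none. By Lemmas~\ref{lem:reduction}, \ref{lem:bubble} and~\ref{lem:struwe},
\[
J(Z)\le E_*+CA_P^\beta-cA_U-c\eta .
\]
Taylor expansion of $J$ at $v$ gives $J(v)\le J(Z)+\ip\zeta\rho+C\|\rho\|_H^2$.
Inserting \eqref{eq:rhobound} and \eqref{eq:AP}, we arrive at
\[
J(v)-E_*\le C\delta^\beta+C\bigl(\eta^\beta+\eta^{2/q}+A_U^2\bigr)-c(\eta+A_U).
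\]
As $\eta$ and $A_U$ tend to zero, the last term dominates the middle one. This proves
\eqref{eq:goal}.
\end{proof}

\section{Extinction profiles}\label{sec:profile}

\subsection{Convergence in relative error}

On $\Z^N$ we have $1/(\nu-1)=m_s$ and $g(x,0)\asymp(1+|x|)^{2-N}$. So the next result
contains Theorems~\ref{A} and~\ref{C}.

\begin{theorem}\label{thm:profile}
Assume \SUP{} or \CL, and let $0\le u_0\in\ell^1$, $u_0\ne0$. Then there are a profile
$V\asymp g_o$ and $\gamma>0$ such that \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
\textbf{Step 1: Convergence in $\ell^q$.}
The embedding $H\subseteq\ell^{p+1}$ gives $R\ge c$. By Lemma~\ref{lem:energy},
$\|f(s)\|_q\asymp1$, and $E(s)$ decreases to some $E_*>0$. Put $D=E-E_*\ge0$ and
$\delta=\delta(v(s))$. By Lemma~\ref{lem:energy}(iii) and Theorem~\ref{thm:loj}, for
almost every large $s$,
\[
-D'\ge c\delta^2\qquad\text{and}\qquad D\le\delta^\beta .
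\]
If $D$ reaches zero, then $f$ is constant from that time on. Otherwise
$-(D^{1-1/\beta})'\ge c\delta$ and $(D^{1-2/\beta})'\ge c$ almost everywhere. Both
functions are monotone, so we may integrate these inequalities. In either case there is
$\gamma_1>0$ with
\[
\int_s^\infty\|\partial_\tau f\|_q\,d\tau\le CD(s)^{1-1/\beta}\le Cs^{-\gamma_1}
\qquad\text{for large }s.
\]
Hence $f(s)$ converges in $\ell^q$ to a nonzero limit, which we write as $V^p$, and
\begin{equation}\label{eq:lq}
\|f(s)-V^p\|_\infty\le Cs^{-\gamma_1},\qquad v(s)\to V\quad\text{in }\ell^{p+1}.
\end{equation}
Since $\delta\to0$ along a sequence of times, $V$ is a profile.

\medskip\noindent\textbf{Step 2: Convergence of the potentials.}
By \eqref{eq:rescaled}, $e^{s-\tau}v(\tau)\ge e^{-2}v(s+1)$ for $\tau\in[s,s+1]$. Hence
$v(s+1)\le e^2\Gr(v(s)^p)$. Lemmas~\ref{lem:instant} and~\ref{lem:tail} give
$v(k)\le Cg_o$ for all integers $k\ge0$. As $\partial_sv\le2v$, we get $v(s)\le Cg_o$
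for all $s\ge0$. Together with \eqref{eq:lq}, this yields
\[
|f(s)-V^p|\le C\bigl(g_o\wedge s^{-\gamma_1/p}\bigr)^p .
\]
Define $\gamma>0$ by $2\gamma=\gamma_1(1-\frac\nu{2p})$. By Lemma~\ref{lem:green}(iv)
and $V\asymp g_o$,
\begin{equation}\label{eq:Frel}
|\Gr f(s)-V|\le Cs^{-2\gamma}V .
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $s$ be large, $h=s^{-\gamma}$, and $s_0\in\{s-h,s\}$. By \eqref{eq:rescaled} and
\eqref{eq:Frel},
\[
\frac1{1-e^{-h}}\int_{s_0}^{s_0+h}e^{s_0-\tau}v(\tau)\,d\tau
=\frac{\Gr f(s_0)-e^{-h}\,\Gr f(s_0+h)}{1-e^{-h}}=(1+O(h))V ,
\]
uniformly on $X$. The left-hand side is an average of $v$ over $[s_0,s_0+h]$. Since
$\partial_sv\le2v$, it is at most $e^{2h}v(s)$ when $s_0=s$, and at least $e^{-2h}v(s)$
when $s_0=s-h$. Hence $v(s)=(1+O(s^{-\gamma}))V$ uniformly on $X$. Since
$s\asymp|\log(T-t)|$ as $t\uparrow T$, this is \eqref{eq:main}.
\end{proof}

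\subsection{Examples: Cayley graphs and spectral gaps}

\begin{corollary}
Let $G$ be a Cayley graph of a finitely generated group. The conclusion of
Theorem~\ref{thm:profile} holds in each of the following cases:
\begin{enumerate}
\item[(i)] balls of radius $r\ge1$ have at least $cr^N$ vertices, $N\ge3$, and
$0<m<\frac{N-2}{N+2}$;
\item[(ii)] the group is not virtually nilpotent and $0<m<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), \SP{} holds with $\nu=2N/(N-2)$ by \cite[Section~4.4]{BHSW}, so \SUP{} is
satisfied. In case (ii), the growth condition of (i) holds for every $N$, by Gromov's
theorem in the form of \cite{vdDW}.
\end{proof}

\begin{example}
The discrete Heisenberg group has growth degree $4$, so the result holds there for
$m<1/3$. If a graph satisfies \QT{} and $\Q(\varphi)\ge c\|\varphi\|_2^2$ on $C_c(X)$,
then \SP{} holds for every $\nu>2$, and the result holds for all $0<m<1$. This covers
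regular trees of degree at least three, and graphs satisfying \QT{} with $\kappa>0$.
\end{example}

\section{The lattice above the Sobolev threshold}\label{sec:above}

In this section $G=\Z^N$ and $m_s<m<m_c$, that is,
$\frac N{N-2}<p<\frac{N+2}{N-2}$. By the theorem of Gidas and Spruck \cite{GS}, the
equation $\Delta_{\R^N}\varphi=\varphi^p$ then has no nonzero, nonnegative classical
solution. We deduce that small functions on the lattice are far from solving
\eqref{LE}.

\begin{proposition}\label{prop:GS}
There is $\eps_0=\eps_0(N,m)>0$ such that every $0\le v\in\ell^{p+1}$ with
$\|v\|_\infty\le\eps_0$ satisfies
\[
\|\Delta v-v^p\|_q\ge\eps_0\|v^p\|_q .
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are $v_n\ne0$ with $\|v_n\|_\infty\to0$ and
$\|\zeta_n\|_q\le\frac1n\|v_n^p\|_q$, where $\zeta_n=\Delta v_n-v_n^p$.

\medskip\noindent\textbf{Step 1: Choice of a base point.}
Since $p<\frac{N+2}{N-2}$, we can fix $r$ with $\max\{p,N(p-1)/2\}<r<p+1$. Let $M$ be
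the centered maximal operator over lattice cubes. By the maximal inequality,
\[
\sum_x\Bigl(M(v_n^r)^{(p+1)/r}+(nM\zeta_n)^q\Bigr)(x)\le C\sum_xv_n(x)^{p+1}.
\]
The same inequality must hold for the summands at some point $x_n$. With
$h_n=v_n(x_n)$ we get
\begin{equation}\label{eq:maximal}
0<M(v_n^r)(x_n)\le Ch_n^r,\qquad M\zeta_n(x_n)\le Ch_n^p/n .
\end{equation}
Put $\lambda_n=h_n^{-(p-1)/2}\to\infty$ and
$\tilde v_n(y)=h_n^{-1}v_n(x_n+\lfloor\lambda_ny\rfloor)$. By \eqref{eq:maximal},
$\tilde v_n$ is bounded in $L^r_{\rm loc}(\R^N)$, and
\begin{equation}\label{eq:maximal2}
Mv_n(x_n)\le Ch_n,\qquad M(\Delta v_n)(x_n)\le Ch_n\lambda_n^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 2: A nonzero limit.}
We use the standard bounds for the heat semigroup $P_t=e^{-t\Delta}$ of $\Z^N$. Its
kernel is at most $C(1+t)^{-N/2}\exp(-c|x-y|/\sqrt{1+t})$, and first differences of the
kernel obey the same bound with an extra factor $(1+t)^{-1/2}$. It follows that for
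$t\le\lambda_n^2$ and $L\ge1$, both $P_t|\varphi|(x_n)$ and the average of
$P_t|\varphi|$ over the cube of radius $L\lambda_n$ about $x_n$ are at most
$CM\varphi(x_n)$. For $0<\tau\le1$ we have
\[
v_n-P_{\tau\lambda_n^2}v_n=\int_0^{\tau\lambda_n^2}P_t\Delta v_n\,dt .
\]
By \eqref{eq:maximal2}, the modulus of this function is at most $C\tau h_n$, both at
$x_n$ and on average over each of these cubes.

For fixed $\tau$ and $L$, the function $h_n^{-1}P_{\tau\lambda_n^2}v_n$ is bounded on
the cube and has first differences $O(1/\lambda_n)$ there. Its rescalings are therefore
relatively compact in $L^1_{\rm loc}$. As $\tau$ is arbitrary, a subsequence of
$\tilde v_n$ converges to some $\tilde v\ge0$ in $L^1_{\rm loc}$. Since $r>p$, it also
converges in $L^p_{\rm loc}$.

For a small fixed $\tau$ we have $P_{\tau\lambda_n^2}v_n(x_n)\ge h_n/2$. By the kernel
bound and \eqref{eq:maximal2}, the points outside the cube of radius $L\lambda_n$
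contribute at most $h_n/4$ to this value when $L$ is large. Hence $\tilde v\ne0$.

\medskip\noindent\textbf{Step 3: Conclusion.}
By \eqref{eq:maximal}, $\Delta_{\R^N}\tilde v=\tilde v^p$ in the sense of
distributions. Since $\tilde v\in L^r_{\rm loc}$ with $r>\max\{p,N(p-1)/2\}$, the usual
elliptic bootstrap shows that $\tilde v$ is a classical solution. This contradicts
\cite{GS}.
\end{proof}

We will also use the theorem of Garay and Novoa \cite[Theorem~1.1]{GN}. It states that
\eqref{LE} has no positive solution on $\Z^N$ if $p$ is slightly above $\frac N{N-2}$,
and has a solution $V\asymp(1+|x|)^{2-N}$ if $p$ is slightly below $\frac{N+2}{N-2}$.

\begin{theorem}\label{thm:dichotomy}
There are $\sigma,\eps>0$, depending only on $N$ and $m$, such that for every
$0\le u_0\in\ell^1$, $u_0\ne0$, exactly one of the following holds as $t\uparrow T$:
\begin{enumerate}
\item[(a)] $\|u(t)\|_\infty\asymp(T-t)^{1/(1-m)}$;
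\item[(b)] $\|u(t)\|_\infty=O\bigl((T-t)^{1/(1-m)+\sigma}\bigr)$.
\end{enumerate}
Alternative \textup{(b)} holds whenever
\begin{equation}\label{eq:wide}
\|u_0\|_q^{1-m}\|u_0\|_\infty^m<\eps\|\Gr u_0\|_\infty .
\end{equation}
This condition is open in $\ell^1$ and is satisfied by the indicator functions of all
large cubes. If $m$ is close to $m_c$, then \textup{(b)} holds for all data. If $m$ is
close to $m_s$, then \textup{(a)} holds for some data.
\end{theorem}

\begin{proof}
\textbf{Step 1: The dichotomy.}
Write $\delta=\delta(v(s))$. We have
$2E\le\ip{\Delta v}v\le(\delta+\|f\|_q)\|f\|_q^m$. At times when
$\|v\|_\infty\le\eps_0$, Proposition~\ref{prop:GS} gives $\|f\|_q\le\delta/\eps_0$.
By Lemma~\ref{lem:energy}(iii), there is $c_1=c_1(N,m)>0$ such that
\begin{equation}\label{eq:gap}
-E'\ge c_1E\qquad\text{for almost every }s\text{ with }\|v(s)\|_\infty\le\eps_0 .
\end{equation}
Put $E_0=c_p\eps_0^{p+1}$. Suppose that $E(s_0)\le E_0$ for some $s_0$. By
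Lemma~\ref{lem:energy}(ii), $\|v(s)\|_\infty\le\eps_0$ for all $s\ge s_0$. Then
\eqref{eq:gap} gives $\|f(s)\|_\infty\le\|f(s)\|_q\le Ce^{-c_1s/q}$, which is (b) with
$\sigma=c_1/(q(1-m))$.

Suppose instead that $E>E_0$ at all times. If $\|v(s)\|_\infty\le e^{-2}\eps_0$, then
by \eqref{eq:rescaled} the inequality \eqref{eq:gap} applies on $[s,s+1]$, and
$E(s)-E(s+1)\ge c_1E_0$. Since $E$ converges, this is impossible for large $s$. As
$\|f\|_q$ is bounded, (a) holds.

\medskip\noindent\textbf{Step 2: Data satisfying \eqref{eq:wide}.}
By \eqref{eq:potential}, $\|\Gr u_0\|_\infty\le T\|u_0\|_\infty^m$. By
Lemma~\ref{lem:energy}(i) and the monotonicity of $R$,
\[
R(T/2)\le\frac{2\|u_0\|_q^{1-m}}{(1-m)T}\le\frac{2\eps}{1-m}.
\]
For small $\eps$, Lemma~\ref{lem:energy}(ii) gives $E(0)\le E_0$, so (b) holds. Both
sides of \eqref{eq:wide} are continuous on $\ell^1$. For the indicator function of a
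cube of side $L$, the left-hand side is of order $L^{N(1-m)/(1+m)}$, while
$\|\Gr u_0\|_\infty\ge cL^2$. The first exponent is less than $2$ exactly when $m>m_s$.

\medskip\noindent\textbf{Step 3: The ends of the range.}
In case (a) we have $\|f\|_q\asymp1$, so Lemma~\ref{lem:energy}(iii) gives times
$s_n\to\infty$ with $\delta(v(s_n))\to0$. Translate a maximum point of $v(s_n)$ to the
origin. A subsequence converges pointwise to a nonzero, nonnegative solution of
\eqref{LE}, which is positive by connectedness. By \cite{GN}, this is impossible for
$m$ close to $m_c$.

For $m$ close to $m_s$, the solution $V$ of \cite{GN} has $V^p\in\ell^1$. Then
$\theta(t)V^p$ is an $\ell^1$-classical solution, hence a mild solution, and it
satisfies (a).
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

Part (ii) below is a version of an inequality of Bahri and Coron \cite{BaCo}. The point
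is that its constant is strictly larger than $\frac12$.

\begin{lemma}\label{lem:elementary}
Let $p>1$ and $z_1,\dots,z_k>0$. Put $z=\sum_jz_j$ and $\Sigma=\sum_{i\ne j}z_i^pz_j$.
There are $C=C(p,k)$ and $c=c(p)>0$ such that
\begin{enumerate}
\item[(i)] $0\le z\bigl(z^p-\sum_jz_j^p\bigr)\le C\Sigma$;
\item[(ii)] $\frac1{p+1}\bigl(z^{p+1}-\sum_jz_j^{p+1}\bigr)\ge(\frac12+c)\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $z_1$ be the largest term, so that $z\le kz_1$. Then
$z(z^p-z_1^p)\le pz^p(z-z_1)\le pk^p\Sigma$.

For (ii), set
\[
\Psi(a,b)=\frac{(a+b)^{p+1}-a^{p+1}-b^{p+1}}{p+1}=p\int_0^a\!\!\int_0^b(x+y)^{p-1}\,dy\,dx .
\]
The integrand is increasing, so $\Psi$ is superadditive in $a$. The left-hand side of
(ii) equals $\sum_j\Psi(z_1+\dots+z_{j-1},z_j)$, and is therefore at least
$\sum_{i<j}\Psi(z_i,z_j)$. It remains to treat two terms $a$ and $b=\tau a$ with
$0<\tau\le1$. We have
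\[
\frac{\Psi(a,b)}{a^pb+ab^p}=\frac p{1+\tau^{p-1}}\int_0^1\!\!\int_0^1(x+\tau y)^{p-1}\,dy\,dx .
\]
The right-hand side is continuous in $\tau\in[0,1]$. It equals $1$ at $\tau=0$ and
exceeds $\frac12$ for $\tau>0$. Hence its minimum exceeds $\frac12$.
\end{proof}

\end{document}
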